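# Entanglement can multiply the capacity of a classical broadcast channel by the number of receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement does not increase the capacity of a classical point-to-point channel, and entanglement among the receivers does not increase that of a classical broadcast channel. It has been open whether entanglement that includes the sender ever does. We show that it does, by the largest possible factor. For every $K$ there are classical $K$-receiver channels whose sum capacity it multiplies by a factor arbitrarily close to $K$. Even for physically degraded channels, it can turn a capacity region close to the time-sharing simplex into one close to the full box. We also show that the entanglement-assisted sum capacity is uncomputable, already for two-receiver semi-deterministic channels, whose unassisted capacity has a single-letter formula.

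## 1. Introduction

### The problem

Let $W(y_1,\dots,y_K|x)$ be a classical memoryless broadcast channel with finite alphabets. The sender has independent uniform messages $M_1,\dots,M_K$, and receiver $k$ must decode $M_k$ with vanishing average error.

In an *entanglement-assisted* code, the parties first share a finite-dimensional state on $E_0E_1\cdots E_K$, independent of the messages. The sender measures $E_0$, depending on the messages, to obtain the input $X^n$. Receiver $k$ measures $E_k$, depending on $Y_k^n$, to obtain his estimate.

Write $\mathcal C$ and $\mathcal C^*$ for the unassisted and assisted capacity regions, and $C_\Sigma$ and $C_\Sigma^*$ for the sum capacities. Put $C_k=\max I(X;Y_k)$. Logarithms are binary.

Entanglement does not increase the capacity of a classical point-to-point channel [2]. Together with time sharing, this gives

$$\Big\{R\ge 0:\sum_k R_k/C_k\le 1\Big\}\subseteq\mathcal C\subseteq\mathcal C^*\subseteq\prod_k[0,C_k],\qquad C^*_\Sigma\le K\,C_\Sigma. \tag{1}$$

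### What was known

Leditzky, Alhejji, Levin and Smith [3] showed that entanglement between the senders can enlarge the capacity region of a classical multiple access channel. They also showed that attaining the maximal rate there with finite-dimensional entanglement is undecidable. Pereg, Deppe and Boche [1] looked for a broadcast counterpart of this gain and proved that entanglement between the *receivers* gives none. Fawzi and Fermé [4] proved that deterministic broadcast channels gain nothing even from non-signaling correlations among all parties.

Yao and Jafar showed that non-signaling correlations, which are stronger than quantum ones, can give a factor approaching $K$ [5]. They also found a single-letter formula for the non-signaling capacity region [6]. For entanglement, they found gains in channels with *causal* state information [7, 8]. In June 2026 they recorded that no gain from entanglement had been found for any classical broadcast channel [8, §1].

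Dupuis, Hayden and Li [9] gave a regularized formula, with quantum auxiliary systems, for entanglement-assisted quantum broadcast channels. Beigi and Gohari [10] showed that a quantum auxiliary can beat every classical one in an entropic optimization, and raised the problem of bounding its dimension.

### What is new

**Theorem 1 (optimal gain).** Let $K\ge2$ and $0<\varepsilon<1$.

**(a)** There is a classical $K$-receiver broadcast channel with all $C_k\le1$ such that
$$C_\Sigma\le1+\varepsilon\qquad\text{and}\qquad(1-\varepsilon,\dots,1-\varepsilon)\in\mathcal C^*.$$
Hence $\sup_W C^*_\Sigma/C_\Sigma=K$.

**(b)** There is a physically degraded classical $K$-receiver channel, with all $C_k>0$, such that $\sum_kR_k/C_k\le1+\varepsilon$ on $\mathcal C$, while $\big((1-\varepsilon)C_k\big)_k\in\mathcal C^*$. These assisted rates are achieved with zero error in one channel use.

The assisted codes use only Pauli measurements on EPR pairs shared between the sender and individual receivers.

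**Theorem 2 (no computable formula).** No algorithm approximates $C^*_\Sigma(W)$ to within one bit for all two-receiver classical channels $W$ with rational transition probabilities. This holds even for *semi-deterministic* channels, where $Y_1$ is a function of $X$.

For this class, both the unassisted capacity [12, Ch. 8] and the non-signaling capacity [6] have computable single-letter formulas. Classical channels are quantum channels, so Theorem 2 also rules out any computable broadcast analogue of the Bennett–Shor–Smolin–Thapliyal formula [2].

The channels of Theorem 1 are very large, but a strict gain already occurs in a small one.

**Proposition 3.** There is a semi-deterministic channel with 24 inputs such that $C_\Sigma<3.496$ and $C_\Sigma^*=\log12>3.584$.

There are two further consequences. Entanglement can multiply the Gelfand–Pinsker capacity, where the state is known *non-causally*, by an unbounded factor (Corollary 9). Also, entanglement between the receivers alone can help once they have a classical conference link (Proposition 12).

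The core of the proof of Theorem 1 is a channel whose input contains a string $s$. For every input distribution, the normalized entropy of its output is at least roughly the normalized entropy of $s$. Classically, then, whatever $s$ carries to one receiver acts as noise for the next. An entangled receiver can cancel almost all of this noise. We chain $K-1$ such channels together.

## 2. Two tools

### A converse for unassisted codes

For any classical or quantum system $M$, telescoping $H(Y^iZ_{i+1}^n|M)$ over $i$ gives the standard identity

$$H(Y^n|M)-H(Z^n|M)=\sum_{i=1}^n\big[H(Y_i|U_i)-H(Z_i|U_i)\big],\qquad U_i=(M,Y^{i-1},Z_{i+1}^n). \tag{2}$$

The next lemma is an approximate form of the usual argument for "more capable" receivers.

**Lemma 4.** Suppose $I(X;Y_{k-1})\le I(X;Y_k)+c$ for every input distribution and every $k=2,\dots,K$. Then $C_\Sigma\le C_K+(K-1)c$.

*Proof.* Take an unassisted code and let $M$ be any subset of the messages. Apply (2) to the outputs $Y_{k-1},Y_k$, and subtract their entropies given the input. This gives
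$$I(X^n;Y_{k-1}^n|M)-I(X^n;Y_k^n|M)=\sum_i\big[I(X_i;Y_{k-1,i}|U_i)-I(X_i;Y_{k,i}|U_i)\big]\le nc.$$
The last step applies the hypothesis to the law of $X_i$ given each value of the classical variable $U_i$.

By Fano's inequality,
$$nR_k-o(n)\le I(M_k;Y_k^n|M_{>k})=I(X^n;Y_k^n|M_{>k})-I(X^n;Y_k^n|M_{\ge k}).$$
Sum over $k$ and use the previous bound with $M=M_{\ge k}$. The total is at most $I(X^n;Y_K^n)+(K-1)nc\le nC_K+(K-1)nc$. ∎

### The magic square

Let $(P_{ij})$ be the Mermin–Peres square [13]:

$$\begin{pmatrix}\sigma_x\otimes I&I\otimes\sigma_x&\sigma_x\otimes\sigma_x\\ I\otimes\sigma_z&\sigma_z\otimes I&\sigma_z\otimes\sigma_z\\ \sigma_x\otimes\sigma_z&\sigma_z\otimes\sigma_x&\sigma_y\otimes\sigma_y\end{pmatrix}.$$

The observables in each row or column commute. Their product is $I$, except in the third column, where it is $-I$. We record an outcome $(-1)^a$ as the bit $a$.

Each $P_{ij}$ is real and symmetric, so $(P_{ij}\otimes I)\Phi=(I\otimes P_{ij})\Phi$ for the state $\Phi$ of two EPR pairs. Hence, if one party measures a commuting family of these observables on $\Phi$ and the other party measures a subfamily, their outcomes agree.

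## 3. A small example: proof of Proposition 3

An input is a pair $(\Lambda,A)$. Here $\Lambda$ is one of the six rows and columns, and $A$ assigns bits to its three cells. The parity of $A$ must be odd for the third column and even otherwise. The channel draws a uniform cell $J\in\Lambda$ and outputs
$$Y_1=\Lambda,\qquad Y_2=(J,A_J).$$

**With entanglement.** The message $M_1$ selects a uniform $\Lambda$ in each use. The codeword for $M_2$ supplies a binary $3\times3$ matrix $t$ whose rows and columns all have even parity. The sender measures $\Lambda$, adds $t|_\Lambda$ to her outcomes, and sends the result.

Receiver 2 measures $P_J$ and learns $(J,t_J)$. The cell $J$ is uniform and independent of $M_2$, and a uniform $t$ makes $t_J$ uniform. So this induced channel has capacity 1, and $(\log6,1)\in\mathcal C^*$. Conversely, merging the receivers and using [2] gives $C_\Sigma^*\le\max I(X;Y_1Y_2)\le\log 6+1$.

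**Without entanglement.** We claim that, for every input distribution,

$$H(\Lambda|J)-H(A_J|J)\le\theta:=\frac{1+\sqrt3}{3}. \tag{3}$$

Fix the law of $\Lambda$, with probabilities $r_i$ for the rows and $c_j$ for the columns. The entropy $H(A_J|J)$ is concave in the conditional law of $A$, so we may assume that $A$ is a function of $\Lambda$. The left side of (3) is then $H(\Lambda|J,A_J)$.

By parity, some cell receives different values from its row and its column. That cell contributes zero. The binary entropy satisfies $h(p)\le2\sqrt{p(1-p)}$, so every other cell $(i,j)$ contributes at most
$$\frac{r_i+c_j}{3}\,h\Big(\frac{r_i}{r_i+c_j}\Big)\le\frac23\sqrt{r_ic_j}.$$
A $3\times3$ matrix with eight ones and one zero has norm $1+\sqrt3$. Also $\sqrt{\sum_i r_i\sum_j c_j}\le1/2$. These bounds give (3).

Finally, $I(X;Y_1)-I(X;Y_2)$ equals the left side of (3), and $C_2\le\log18-\log3$. Lemma 4 gives $C_\Sigma\le\log6+\theta<3.496$. ∎

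## 4. The main construction

### 4.1 Observables on the four-dimensional cube

For $b\in\mathbb F_2^4$, let $\beta(b)=\prod_{j=1}^4(1+b_j)$, the indicator of $b=0$. The next lemma is an instance of Arkhipov's transfer of the magic square to nonplanar graphs [14].

**Lemma 5.** There are observables $O_j(b)\in\{I\}\cup\{P_{ii'}\}$, for $j=1,\dots,4$ and $b\in\mathbb F_2^4$, such that:

1. $O_j(b)$ does not depend on $b_j$;
2. for each $b$, the observables $O_1(b),\dots,O_4(b)$ commute and have product $(-1)^{\beta(b)}I$.

*Proof.* We label the edges of the cube, and let $O_j(b)$ be the label of the edge $\{b,b+e_j\}$. For $i\in\{1,2,3\}$, let $i^+$ be its cyclic successor in $\{1,2,3\}$. Put

- $P_{i1}$ on both edges of the path $e_i,\ e_i+e_4,\ e_4$;
- $P_{i2}$ on both edges of the path $e_i,\ e_i+e_{i^+},\ e_1+e_2+e_3$;
- $P_{i3}$ on the edge $\{e_i,0\}$;
- $I$ on every other edge.

These nine paths are internally disjoint. The vertex $e_i$ sees row $i$ of the square. The vertices $e_4$, $e_1+e_2+e_3$ and $0$ see columns 1, 2 and 3. Each midpoint sees one observable twice, and the remaining vertices see only $I$. ∎

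### 4.2 Tables and queries

Fix $0<\delta<1$ and integers satisfying

$$w=\lceil512\ln(3/\delta)\rceil,\qquad \ell\ge\frac{3(4w+1)}{\delta},\qquad N\ge\frac{3\cdot2^{\ell+13}}{\delta}. \tag{4}$$

Put $N'=\ell+4w$ and $\mathbb V=\mathbb F_2^N$. For a *point* $u=(u_1,\dots,u_4)\in\mathbb V^4$ and a vector $s\in\mathbb V$, write
$$u\cdot s=(\langle u_1,s\rangle,\dots,\langle u_4,s\rangle)\in\mathbb F_2^4.$$
A *line in direction $j$* is a set of points obtained by fixing three coordinates and letting $u_j$ range over $\mathbb V$. Write $\lambda_j(u)$ for the line through $u$ in direction $j$.

A *table* is a tuple $a=(a_1,\dots,a_4)$ of functions $\mathbb V^4\to\mathbb F_2$. It is *valid for $s$* if

$$a_1(u)+a_2(u)+a_3(u)+a_4(u)=\beta(u\cdot s)\qquad\text{for all }u. \tag{5}$$

For a line $\lambda$ in direction $j$, let $a_\lambda$ be the restriction of $a_j$ to $\lambda$.

A *query* $q=(u^1,\dots,u^w,G)$ consists of $w$ points and a binary matrix $G$ of size $\ell\times4w2^N$. Let $c$ be the concatenation of the strings $a_{\lambda_j(u^i)}$ over all $i\le w$ and $j\le4$. For a payload $t\in\mathbb F_2^\ell$, define

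$$F_q(s,a,t)=\big(u^1\cdot s,\ \dots,\ u^w\cdot s,\ Gc+t\big)\in\mathbb F_2^{N'}. \tag{6}$$

### 4.3 An entangled receiver recovers the payload

**Lemma 6.** Using EPR pairs, a sender who knows $s$ can produce a table $a$ valid for $s$ with the following property. For every $q$ and $t$, the receiver recovers $t$ with certainty from $q$ and $F_q(s,a,t)$.

*Proof.* The parties share two EPR pairs for each point $u$. On these the sender measures $O_1(u\cdot s),\dots,O_4(u\cdot s)$ and calls the outcomes $a_1(u),\dots,a_4(u)$. The table is valid by Lemma 5.

Let $u\in\lambda_j(u^i)$. The vectors $u\cdot s$ and $u^i\cdot s$ agree outside coordinate $j$, so $O_j(u\cdot s)=O_j(u^i\cdot s)$. The receiver knows $u^i\cdot s$, so he can measure this observable on his half of the pairs at $u$.

At each point, the observables he measures are among the four commuting ones that the sender measured. He therefore obtains every bit of $c$, and subtracts $Gc$. ∎

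### 4.4 Short lists fit few strings

The next lemma is the main step on the classical side. Its bound does not depend on $N$.

Suppose each line $\lambda$ carries a list of $L$ functions $g_{\lambda,1},\dots,g_{\lambda,L}:\lambda\to\mathbb F_2$. Given a table $a$, call a point *covered* if $a_\lambda$ is on the list of $\lambda$ for all four lines $\lambda$ through it. Call $s$ *exceptional* if some table valid for $s$ leaves at most a $1/512$ fraction of the points uncovered.

**Lemma 7.** The exceptional vectors span a subspace of $\mathbb V$ of dimension at most $4480L$.

The proof uses three known techniques: conditionally independent copies, as in the entropy approach to Sidorenko's conjecture [15]; cancellation over a box, as in [16]; and the entropic proof of Chang's lemma [17].

*Proof.* Colour each point by the values that the listed functions take there:
$$\chi(u)=\big(g_{\lambda_j(u),i}(u)\big)_{j\le4,\ i\le L}\in\mathbb F_2^{4L}.$$
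This colouring depends only on the lists.

*Step 1: a random monochromatic box of high entropy.* Let $U=(U_1,\dots,U_4)$ be a uniform point and put $\Theta=\chi(U)$. For $j=1,2,3,4$ in turn, replace $U_j$ by two copies $U_j^0,U_j^1$. The copies are drawn independently from the conditional law of $U_j$ given $\Theta$ and all the other current vectors.

Deleting either copy restores the joint law before that step. So for each $\omega\in\{0,1\}^4$, the corner $U^\omega=(U_1^{\omega_1},\dots,U_4^{\omega_4})$ satisfies $(U^\omega,\Theta)\sim(U,\chi(U))$. Thus every corner is uniformly distributed, and all sixteen corners have the same colour.

Define the deficiency of a tuple of $r$ vectors as $rN$ minus its entropy given $\Theta$. The initial deficiency is $H(\Theta)\le4L$. If $R$ denotes the other vectors at step $j$, then
$$H(R,U_j^0,U_j^1|\Theta)=2H(R,U_j|\Theta)-H(R|\Theta).$$
The deficiency of $R$ is nonnegative, so each step at most doubles the deficiency. The final eight vectors therefore have entropy at least $8N-64L$.

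Put $D_j=U_j^0+U_j^1$ and $D=(D_1,\dots,D_4)$. The eight vectors are determined by $D$ and one corner, so

$$H(D)\ge4N-64L. \tag{7}$$

*Step 2: each exceptional vector biases $D$.* Let $s$ be exceptional, witnessed by a table $a$. With probability at least $1-16/512=31/32$, all sixteen corners are covered. Suppose they are.

Fix $j$ and pair the corners along direction $j$. The two corners of a pair lie on one line $\lambda$, and $a_\lambda=g_{\lambda,i}$ for some $i$. They have the same colour, so $a_j$ takes the same value at both. Hence $\sum_\omega a_j(U^\omega)=0$ for each $j$. Summing (5) over the corners gives
$$0=\sum_\omega\prod_{j=1}^4\big(1+\langle U_j^{\omega_j},s\rangle\big)=\prod_{j=1}^4\langle D_j,s\rangle\quad\text{in }\mathbb F_2.$$

Therefore $\Pr[D\cdot s=1111]\le1/32$, whereas a uniform element of $\mathbb F_2^4$ takes this value with probability $1/16$. The quantity $4-H(D\cdot s)$ is the relative entropy to the uniform law, so data processing gives

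$$4-H(D\cdot s)\ge\frac1{32}\log\frac12+\frac{31}{32}\log\frac{31}{30}>\frac1{70}. \tag{8}$$

*Step 3: counting.* Let $s_1,\dots,s_r$ be linearly independent exceptional vectors, and extend them to a basis $s_1,\dots,s_N$. The values $D\cdot s_i$ determine $D$. By (8),
$$H(D)\le\sum_{i=1}^NH(D\cdot s_i)\le4N-r/70.$$
Comparison with (7) gives $r\le4480L$. ∎

### 4.5 The entropy inequality

**Lemma 8.** Let $(S,A,T)$ have any joint distribution in which $A$ is valid for $S$. Let $Q$ be an independent uniform query. Then

$$\frac{H(F_Q(S,A,T)\,|\,Q)}{N'}\ \ge\ \frac{H(S)}{N}-\delta. \tag{9}$$

*Proof.* For each line $\lambda$, list all values of $A_\lambda$ that have probability greater than $2^{-\ell}$. Pad each list arbitrarily to length $L=2^\ell$. Let $\mathcal E$ be the span of the exceptional vectors, and put $\alpha=\Pr[S\notin\mathcal E]$. Then $H(S)\le1+\dim\mathcal E+\alpha N$. By Lemma 7 and (4),

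$$\alpha\ge H(S)/N-\delta/3. \tag{10}$$

Fix the points $u^1,\dots,u^w$. Let $p$ be the probability mass function of the random pair $B=(c,T)$. Two distinct values of $B$ give the same value of $Gc+T$ with probability at most $2^{-\ell}$ over $G$. Jensen's inequality in $G$ therefore gives

$$H(Gc+T\,|\,G)\ge\mathbb E\big[-\log\min\{1,\ p(B)+2^{-\ell}\}\big]\ge(\ell-1)\Pr[p(B)\le2^{-\ell}]. \tag{11}$$

If some $u^i$ is uncovered for $A$, then $B$ contains an unlisted string $A_\lambda$, and so $p(B)\le2^{-\ell}$.

Now average over the points. Whenever $S\notin\mathcal E$, more than a $1/512$ fraction of all points is uncovered. One of the $w$ random points is then uncovered with probability at least $1-e^{-w/512}$. By (11) and (4),
$$\frac{H(F_Q(S,A,T)|Q)}{N'}\ge\frac{\ell-1}{N'}\big(1-e^{-w/512}\big)\alpha\ge(1-\delta/3)^2\alpha\ge\alpha-\frac{2\delta}3.$$
Together with (10), this proves (9). ∎

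## 5. Proof of Theorem 1

Put $\delta=\varepsilon/(4K)$ and take $w$ as in (4). Choose $N_K,N_{K-1},\dots,N_1$ in this order, each large enough that the following hold for every $k\ge2$:

- the parameters $\ell=\ell_k:=N_k-4w$ and $N=N_{k-1}$ satisfy (4);
- $N_k+\dots+N_K\le\delta N_{k-1}$.

Set $\ell_1=N_1$. Then $\ell_k\ge(1-\delta)N_k$ for all $k$. Let $F^{(k)}$ be the map (6) with the parameters of level $k$. Its argument $s$ has $N_{k-1}$ bits, and its output has $N_k$ bits.

**Inputs.** An input consists of payloads $t_k\in\mathbb F_2^{\ell_k}$ for $1\le k\le K$, together with one table $a^{(k)}[q_2,\dots,q_{k-1}]$ for each $k\ge2$ and each sequence of queries at the lower levels. Define $z_1=t_1$ and
$$z_k(q_2,\dots,q_k)=F^{(k)}_{q_k}\big(z_{k-1}(q_2,\dots,q_{k-1}),\ a^{(k)}[q_2,\dots,q_{k-1}],\ t_k\big).$$
The input alphabet is the finite set of such collections in which every table is valid for the corresponding $z_{k-1}$.

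In each use, the channel draws independent uniform queries $Q=(Q_2,\dots,Q_K)$ and forms $Z_k=z_k(Q_2,\dots,Q_k)$.

**Classical property.** Apply Lemma 8 for each fixed value of $(Q_2,\dots,Q_{k-1})$ and average. For every input distribution,

$$\frac{H(Z_{k-1}|Q)}{N_{k-1}}\le\frac{H(Z_k|Q)}{N_k}+\delta. \tag{12}$$

**Quantum property.** Given any payloads, the sender builds the tables in the order $k=2,\dots,K$. For each sequence $(q_2,\dots,q_{k-1})$ she already knows $z_{k-1}(q_2,\dots,q_{k-1})$. She applies Lemma 6 to that string, using a separate block of EPR pairs shared with receiver $k$.

If receiver $k$ sees $(Q,Z_k)$, he selects the block indexed by $(Q_2,\dots,Q_{k-1})$ and recovers $t_k$ with certainty. Receiver 1 reads $t_1=Z_1$ directly.

**Part (a).** Let $Y_k=(Q,Z_k)$ with probability $1/N_k$, and let $Y_k$ be an erasure symbol otherwise. Then
$$I(X;Y_k)=H(Z_k|Q)/N_k\le1.$$
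By (12) and Lemma 4, $C_\Sigma\le1+(K-1)\delta\le1+\varepsilon$.

With entanglement, receiver $k$ obtains $t_k$ through an erasure channel of capacity $\ell_k/N_k\ge1-\delta$, whatever the other payloads are. Coding separately for each receiver achieves all these rates at once. The value of the supremum then follows from (1).

**Part (b).** Let $Y_k=(Q,Z_k,Z_{k+1},\dots,Z_K)$. Each output is a function of the previous one, so the channel is physically degraded. Moreover,

$$H(Z_k|Q)\le I(X;Y_k)\le H(Z_k|Q)+\delta N_k. \tag{13}$$

With entanglement, every receiver $k$ decodes $\ell_k$ bits without error in one use. By (1) and (13),
$$(1-\delta)N_k\le\ell_k\le C_k\le(1+\delta)N_k,$$
so $\ell_k\ge(1-\varepsilon)C_k$.

For the unassisted bound we use the Bergmans–Gallager theorem [12, Ch. 5]. For a degraded channel, every $R\in\mathcal C$ satisfies
$$R_k\le I(U_k;Y_k|U_{k+1})=I(X;Y_k|U_{k+1})-I(X;Y_k|U_k)$$
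for some Markov chain $U_K\to\dots\to U_2\to U_1=X$, with $U_{K+1}$ constant. Apply (12) and (13) conditionally on each value of $U_k$. This gives
$$\sum_k\frac{R_k}{N_k}\le\frac{I(X;Y_K)}{N_K}+\sum_{k=2}^K\left[\frac{I(X;Y_{k-1}|U_k)}{N_{k-1}}-\frac{I(X;Y_k|U_k)}{N_k}\right]\le1+2K\delta.$$
Hence $\sum_kR_k/C_k\le(1+2K\delta)/(1-\delta)\le1+\varepsilon$. ∎

**Corollary 9.** For classical point-to-point channels with an i.i.d. state known non-causally to the sender, the ratio of entanglement-assisted to unassisted capacity is unbounded.

*Proof.* Use the parameters (4), and let the state $S$ be uniform on $\mathbb V$. The input is $(a_1,a_2,a_3,t)$, and the channel determines $a_4$ from (5). The output is $Y=(Q,F_Q(S,a,t))$.

Lemma 6 gives the assisted rate $\ell\ge(1-\delta)N'$. By the Gelfand–Pinsker theorem [12, Ch. 7], the unassisted capacity is $\max[I(U;Y)-I(U;S)]$ over classical auxiliaries $U$. Lemma 8, applied for each value of $U$, gives
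$$I(U;Y)\le N'-N'\Big(\frac{H(S|U)}N-\delta\Big)=\delta N'+\frac{N'}N I(U;S).$$
Since $N'\le N$, the unassisted capacity is at most $\delta N'$. ∎

## 6. Proof of Theorem 2

We use the following form of MIP\* = RE.

**Theorem (Ji, Natarajan, Vidick, Wright and Yuen [18, §12]).** From a Turing machine one can compute a finite two-player game with these properties.

- If the machine does not halt, every finite-dimensional entangled strategy wins with probability at most $1/2$.
- If it halts, a finite-dimensional *PCC strategy* wins with certainty.

A PCC strategy consists of a state $\psi\in\mathcal H\otimes\mathcal H$ and projective measurements for the two players, subject to two conditions. Every measurement projector $\Pi$ satisfies $(\Pi\otimes I)\psi=(I\otimes\Pi)\psi$. Also, the two players' projectors commute on $\mathcal H$ for every question pair of positive probability.

We also use these standard facts [19, 20].

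- A classical variable $A$ can be guessed from a quantum system $U$ with probability at least $2^{-H(A|U)}$.
- The squared fidelity satisfies $F(\rho,\tau)\ge2^{-D(\rho\|\tau)}$ and $\frac12\|\rho-\tau\|_1\le\sqrt{1-F(\rho,\tau)}$.
- Every decomposition of a state into positive operators can be prepared by measuring a purifying system.

### 6.1 A converse for assisted codes

For a semi-deterministic channel, write $S=Y_1$ and $Y=Y_2$. Define
$$\Gamma(W)=\sup_{\rho_{XU}}\big[H(S|U)+I(U;Y)\big],$$
where $X$ is classical, $U$ is a finite-dimensional quantum system, and the channel acts on $X$. Restricted to classical $U$, this is the known formula for $C_\Sigma$.

**Lemma 10.** $C^*_\Sigma(W)\le\Gamma(W)$.

*Proof.* In an assisted code, the systems $M_1$, $M_2$ and $E_1E_2$ are mutually independent before decoding. Fano's inequality and data processing give
$$nR_1-o(n)\le I(M_1;S^n|M_2E_1E_2)\le H(S^n|M_2E_2),$$
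$$nR_2-o(n)\le I(M_2;Y^n|E_2)\le H(Y^n)-H(Y^n|M_2E_2).$$
Add these, and apply (2) with $M=M_2E_2$. Let $i$ be a uniform time index, and take $X=X_i$ and $U=(i,U_i)$. Since $H(Y^n)\le nH(Y)$, we obtain $R_1+R_2\le H(S|U)+I(U;Y)+o(1)$. ∎

### 6.2 The reduction

Take the game associated with a Turing machine. Make the two question sets disjoint, and let $*$ be a new symbol. Identify both answer sets with $\mathbb Z_m$, padding with losing answers.

Let $\mathcal S$ be the set of question pairs of positive probability, and put $\nu=|\mathcal S|$. We may assume that each pair in $\mathcal S$ has a winning answer, since otherwise we already know that the machine does not halt.

An input of $W$ is a tuple $(s,a,b,t)$. Here $s=(v,v')\in\mathcal S$, the answers $(a,b)$ win on $s$, and $t\in\mathbb Z_m$. Receiver 1 sees $S=s$. Receiver 2 sees $Y=(J,Z)$, chosen uniformly from
$$(*,\,t),\qquad(v,\,a+t),\qquad(v',\,b+t).$$

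**Lemma 11.** Put $\eta=1/(20000\nu^2)$. If the machine halts, then $C_\Sigma^*=\Gamma=\log(\nu m)$. Otherwise $C_\Sigma^*\le\Gamma\le\log(\nu m)-\eta$.

*Proof.* Given $S$, the label $J$ is independent of $U$. So $I(U;S)=I(U;J)+I(U;S|J)$, and

$$H(S|U)+I(U;Y)=H(S)+H(Z|J)-I(U;S|J)-H(Z|JU). \tag{14}$$

In particular, $\Gamma\le\log(\nu m)$.

*Halting case.* The sender and receiver 2 share the state of the PCC strategy. To send $s=(v,v')$ and $t$, the sender performs the two commuting measurements for $v$ and $v'$ on her half. The PCC conditions imply that her outcomes $(a,b)$ win. She sends $(s,a,b,t)$.

If receiver 2 sees the label $v$ or $v'$, he performs the corresponding measurement and obtains $a$ or $b$, respectively. So he always recovers $t$, and the sum rate is $\log(\nu m)$.

*Non-halting case.* Suppose some $\rho_{XU}$ makes (14) exceed $\log(\nu m)-\eta$. We build a strategy that wins with probability greater than $1/2$. Write $X=(S,A,B,T)$ and $S=(V,V')$. Then

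$$[\log\nu-H(S)]+I(U;S|J)+H(Z|JU)<\eta. \tag{15}$$

The branch $J=*$ gives $I(U;S|J)\ge I(U;S)/3$. So, with $\pi$ the uniform state,
$$D(\rho_{SU}\,\|\,\pi_S\otimes\rho_U)=\log\nu-H(S|U)\le3\eta.$$
Next,
$$3H(Z|JU)=H(T|U)+H(A+T|VU)+H(B+T|V'U).$$
By subadditivity and (15), both $H(A|VU)$ and $H(B|V'U)$ are at most $3\eta$. Hence there are measurements $\{G^v_a\}$ and $\{G^{v'}_b\}$ on $U$ that guess $A$ and $B$, each with average error at most $3\eta$ in the state $\rho$.

By Uhlmann's theorem, $\pi_S\otimes\rho_U$ has an extension $\tau_{SABU}$ with $F(\rho_{SABU},\tau)\ge1-3\eta$. Dephasing $S,A,B$ makes these registers classical in $\tau$. It preserves the marginal on $SU$ and does not reduce the fidelity. The trace distance from $\rho_{SABU}$ is then at most
$$\gamma=\sqrt{3\eta}<\frac1{80\nu}.$$

Consider three events: the answers $(A,B)$ lose, the guess of $A$ is wrong, and the guess of $B$ is wrong. In $\tau$, each has probability at most $3\eta+\gamma\le2\gamma$. Since $S$ is uniform in $\tau$, each has probability at most $\kappa=2\nu\gamma<1/40$ conditionally on any value $s$.

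In $\tau$, the state of $U$ given $s$ is $\rho_U$ for every $s$. Let $\phi$ purify $\rho_U$. For each $s$ there is a measurement $\{\Pi^s_{ab}\}$ on the purifying system that prepares $\tau$ conditioned on $s$. After adding local ancillas, we may assume all measurements are projective. Put $\Pi^s_a=\sum_b\Pi^s_{ab}$. For $s=(v,v')$, the bound on the guessing error becomes

$$\sum_a\big\|(\Pi_a^s\otimes I-I\otimes G_a^v)\phi\big\|^2\le2\kappa. \tag{16}$$

For each first question $v$, fix a pair $s(v)\in\mathcal S$ with first coordinate $v$. The players share $\phi$. The first measures $\{\Pi_a^{s(v)}\}$, and the second measures $\{G_b^{v'}\}$.

Fix $s=(v,v')\in\mathcal S$. Let $L_a$ be the sum of $G_b^{v'}$ over those $b$ for which $(a,b)$ loses on $s$. By the triangle inequality, the square root of the losing probability is at most
$$\Big(\sum_a\|(\Pi_a^s\otimes L_a)\phi\|^2\Big)^{1/2}+\Big(\sum_a\big\|\big((\Pi_a^{s(v)}-\Pi_a^s)\otimes I\big)\phi\big\|^2\Big)^{1/2}.$$
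The first sum is at most $2\kappa$, because a loss there requires that $(A,B)$ loses or that the guess of $B$ is wrong. The second term is at most $2\sqrt{2\kappa}$, by (16) for $s$ and for $s(v)$.

So the strategy loses with probability at most $18\kappa<1/2$ on every question pair. This contradicts the assumption that the machine does not halt. ∎

To finish the proof of Theorem 2, take an integer $r>2/\eta$. The channel $W^{\otimes r}$ is semi-deterministic and has rational transition probabilities. Its assisted sum capacity is $rC_\Sigma^*(W)$. By Lemma 11, an approximation within one bit would decide whether the machine halts. ∎

Lemma 11 also shows that the single-letter quantity $\Gamma$ is uncomputable. Hence there is no computable bound on the dimension of $U$ needed to approximate $\Gamma(W)$ to a given accuracy, since such a bound would allow a finite search. For this expression, the dimension problem raised in [10] has no effective solution.

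## 7. Entangled receivers with a conference link

Pereg, Deppe and Boche [1] observed that entanglement between the receivers remains useless when receiver 1 has a classical link to receiver 2. In their model, receiver 1 decodes every message. That hypothesis cannot be dropped. (Mizrahi and Pereg [11] found a gain in a different setting, with entanglement between the sender and a zero-delay relay.)

**Proposition 12.** There is a classical broadcast channel, with a link of two bits per use from receiver 1 to receiver 2, with the following property. The capacity for a message intended only for receiver 2 is $1$ if the receivers share entanglement, and is below $0.971$ otherwise.

*Proof.* The input $X$ is a bit. The channel draws $\Xi=(\Lambda,A)$ uniformly from the 24 pairs of Section 3, and a uniform cell $J\in\Lambda$. Put $B=A_J$. The outputs are $Y_1=\Xi$ and $Y_2=(J,X+B)$.

*With entanglement.* Label cell $(i,j)$ by $i+j \bmod 3$, so that every row and column has three distinct labels. Receiver 1 measures $\Lambda$ and obtains an assignment $A'$. The string $A+A'$ has even parity, so he can send it, ordered by label, in two bits. Receiver 2 measures $P_J$ to learn $A'_J$. He then knows $B$, and hence $X$.

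*Without entanglement.* Let $G$ be the conference message, a function of $\Xi^n$ with at most $2n$ bits. By Fano's inequality,
$$nR-o(n)\le n-H(B^n|J^nG).$$
Given $\Lambda$, any two entries of $A$ determine the third. So $H(A|\Lambda)\le2H(B|J)$ for every law of $\Xi$. With (3), this gives
$$H(\Xi|J)\le\theta+3H(B|J).$$
Put $U_i=(G,\Xi^{i-1},J_{\ne i})$, which is independent of $J_i$ given $\Xi_i$. For uniform $\Xi$ we have $H(\Xi|J)=3$. Therefore
$$n\le H(\Xi^n|J^nG)=\sum_iH(\Xi_i|J_iU_i)\le n\theta+3\sum_iH(B_i|J_iU_i)\le n\theta+3H(B^n|J^nG).$$
It follows that $R\le(2+\theta)/3<0.971$. ∎

## 8. Limits of the results

Theorem 1 determines the largest gain over all finite alphabets. Its alphabets and its entanglement consumption grow as towers of height $O(K)$, and we do not know how small they can be made. Theorem 2 rules out additive approximation of $C^*_\Sigma$. It leaves open whether an algorithm can beat the trivial factor $K$ in (1).
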